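# A short proof of the uniformization theorem for spherical CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cheng, Chiu and Yang that a closed spherical CR manifold with positive CR Yamabe invariant has injective developing map. The proof treats all dimensions $2n+1\ge5$ at once and removes their extra hypothesis in dimension five. It rests on the maximum principle and Harnack's inequality.

## 1. Introduction

**Theorem.** *Let $M$ be a closed connected spherical CR manifold of dimension $2n+1$, $n\ge 2$, with CR Yamabe invariant $\lambda(M)>0$. Then the developing map $\Phi:\widetilde M\to S^{2n+1}$ is injective.*

**Previous results.** Cheng, Chiu and Yang [CCY, Theorem A] proved this for $n\ge3$. For $n=2$ they assumed in addition that $s(M)<1$, an integrability condition on the minimal Green function of $\widetilde M$. They built on the work of Schoen and Yau [SY] in conformal geometry and on an unpublished manuscript of Z. Li. To my knowledge theirs is the only published proof, and the 2026 survey [C] still records the extra condition for $n=2$. Cheng and Chiu [CC] proved the related positive mass theorem in dimension five for spin manifolds. In dimension three, which is not treated here, Chanillo and Yang [CY] proved injectivity when the CR Paneitz operator is also nonnegative.

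Following [SY], the proof in [CCY] studies the quotient $v=G/H$, where $G$ is the Green function of $\widetilde M$ and $H$ is the pulled-back Green function of the sphere. It has three stages:

1. $G$ is constructed by Perron's method and exhaustion. It is shown to be integrable, and to decay by Moser iteration.
2. Nonnegativity of the CR Paneitz operator and weighted integral estimates give $\partial_tv=0$ in Heisenberg coordinates.
3. The CR Bochner formula and further integral estimates give $v\equiv1$.

**What is new.** We keep the quotient $v$ and the intermediate goal $\partial_t v=0$. The rest is replaced by two observations.

* The function $H\,\partial_tv$ is annihilated by the CR invariant sublaplacian. Since $\partial_t$ lies in a finite-dimensional space of vector fields preserved by the deck group, Harnack's inequality bounds this function near infinity by a multiple of $G^{1-2/n}$. So it is bounded when $n\ge2$, and it vanishes by the maximum principle.
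* The identity $\partial_tv=0$ already implies injectivity, because vertical lines run into every pole of $H$.

Thus the third stage disappears, the second becomes a pointwise estimate, and the first reduces to finding a bounded solution of a linear equation. No Bochner formula, Paneitz operator, or integrability or decay of $G$ is needed, and $s(M)$ never enters. The proof uses no result of [CCY] or [SY].

## 2. Standard background

**The invariant sublaplacian** (see [JL]). All contact forms have positive Levi form. For such a form $\theta$ put
$$L_\theta=b_n\Delta_b+R,\qquad b_n=2+\tfrac2n .$$
Here $R$ is the Tanaka–Webster scalar curvature. The sublaplacian satisfies $\int\psi\,\Delta_b\varphi=\int\langle\nabla_b\varphi,\nabla_b\psi\rangle$ for test functions, with volume form $\theta\wedge(d\theta)^n$. Locally $\Delta_b=-\sum E_j^2+\sum a_jE_j$ for a frame $E_1,\dots,E_{2n}$ of $\ker\theta$. In particular $\Delta_b\varphi\ge0$ at a local maximum of $\varphi$. The transformation law is
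$$L_\theta(h\varphi)=h^{1+2/n}L_{\hat\theta}\,\varphi\qquad\text{for }\hat\theta=h^{2/n}\theta. \tag{1}$$

Since $\lambda(M)>0$, we can fix $\theta$ on $M$ with $R\ge r$ for a constant $r>0$. (Take for $h$ in (1) a positive first eigenfunction.)

Let $X=\widetilde M$, with deck group $\Gamma$. Lift $\theta$ to $X$ and write $L=L_\theta$. Both are $\Gamma$-invariant. Fix a compact set $K\subset X$ with nonempty interior such that $\Gamma K=X$, and a connected, relatively compact open set $U\supset K$.

**Local theory.** The fields $E_j$ and their brackets span the tangent space, so two classical theorems apply to $L$.

* *Hypoellipticity* (Hörmander [H]). If $u$ is a distribution and $Lu$ is smooth, then $u$ is smooth.
* *Harnack's inequality* (Bony [B, §7]). For a compact subset $A$ of a connected open set $W$, there is a constant $C$ such that every solution $h\ge0$ of $Lh=0$ in $W$ satisfies
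$$\max_A\,(h+|dh|)\le C\min_A h. \tag{2}$$
Here $|dh|$ is measured in any fixed Riemannian metric. In particular, either $h>0$ or $h\equiv0$ in $W$.

**The sphere** (see [BS]). Realize $S^{2n+1}$ as the quadric
$$\{[\zeta_0:\zeta':\zeta_{n+1}]\in\mathbb{CP}^{n+1}:\ \operatorname{Im}(\zeta_{n+1}\bar\zeta_0)=|\zeta'|^2\},$$
with CR automorphism group $PU(n+1,1)$. The map $(z,t)\mapsto[1:z:t+i|z|^2]$ identifies the Heisenberg group $\mathbb C^n\times\mathbb R$ with the complement of $\infty=[0:0:1]$. The contact form
$$\Theta=dt+i\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$$
has zero scalar curvature and is invariant under translations in $t$. These translations are the automorphisms $\zeta_{n+1}\mapsto\zeta_{n+1}+s\zeta_0$, $s\in\mathbb R$, which fix $\infty$. Hence $\partial_t$ extends to an infinitesimal automorphism of the whole sphere that vanishes at $\infty$.

The developing map $\Phi$ is a local CR diffeomorphism. It satisfies $\Phi\circ\gamma=\rho(\gamma)\circ\Phi$, where $\rho:\Gamma\to PU(n+1,1)$ is the holonomy. Let $\mathfrak g$ be the space of vector fields on $X$ obtained by pulling back $\mathfrak{su}(n+1,1)$ under $\Phi$. It is **finite-dimensional**, and by equivariance it is **$\Gamma$-invariant**.

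Each $Y\in\mathfrak g$ preserves $\ker\theta$, so its Lie derivative satisfies $\mathcal L_Y\theta=\sigma_Y\theta$ for some $\sigma_Y\in C^\infty(X)$. Define
$$D_Yh=Yh+\tfrac n2\,\sigma_Yh .$$

## 3. Three lemmas

The first two lemmas are routine consequences of $R\ge r>0$. The third is the key estimate.

**Lemma 1.** *Let $\psi:X\to[-\infty,\infty)$ be continuous and bounded above. Suppose that $\psi$ is smooth and $L\psi=0$ on the set where $\psi$ is finite. Then $\psi\le0$.*

*Proof.* Suppose $m=\sup\psi>0$. Fix $\eta\in C_c^\infty(X)$ with $\eta=1$ on $K$. Given $\varepsilon>0$, choose $\gamma\in\Gamma$ with $\max_K\psi\circ\gamma>m-\varepsilon$. The function $\psi\circ\gamma+\varepsilon\eta$ exceeds $m$ somewhere in $K$ and is at most $m$ outside $\operatorname{supp}\eta$. So it attains a global maximum, which is larger than $m$. At the maximum point,
$$rm\le L(\psi\circ\gamma+\varepsilon\eta)=\varepsilon L\eta\le\varepsilon\max|L\eta| .$$
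This is false for small $\varepsilon$. ∎

**Lemma 2.** *For every $f\in C_c^\infty(X)$ there is a bounded smooth function $u$ on $X$ with $Lu=f$.*

*Proof.* For $\varphi\in C_c^\infty(X)$ and $k>0$, integrate by parts and drop the nonnegative gradient term:
$$\|L\varphi\|_{L^1}\ge\int\tanh(k\varphi)\,L\varphi\ge r\int\varphi\tanh(k\varphi).$$
Letting $k\to\infty$ gives $\|L\varphi\|_{L^1}\ge r\|\varphi\|_{L^1}$. So $L\varphi\mapsto\int f\varphi$ is a well-defined bounded linear functional on a subspace of $L^1(X)$. By the Hahn–Banach theorem it is represented by some $u\in L^\infty(X)$. Then $Lu=f$ as distributions, and $u$ is smooth by hypoellipticity. ∎

**Lemma 3.** *There is a constant $C$ such that, for all $\gamma\in\Gamma$, all $Y\in\mathfrak g$ and all solutions $h\ge0$ of $Lh=0$ in $\gamma U$,*
$$\max_{\gamma K}|D_Yh|\le C\max_{\gamma K}|\theta(Y)\,h| .$$

*Proof.* Since $\theta$, $L$ and $\mathfrak g$ are $\Gamma$-invariant, we may replace $(Y,h)$ by $(\gamma^*Y,h\circ\gamma)$ and assume $\gamma=1$.

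We claim that $\|Y\|=\max_K|\theta(Y)|$ is a norm on $\mathfrak g$. Suppose $\|Y\|=0$. In the interior of $K$ we have $Y\in\ker\theta$, and Cartan's formula gives $d\theta(Y,\cdot)=\sigma_Y\theta$. Since $d\theta$ is nondegenerate on $\ker\theta$, it follows that $Y=0$ there. The corresponding vector field on the sphere is real-analytic and vanishes on an open set. Hence $Y\equiv0$, which proves the claim.

The map $Y\mapsto D_Y$ is linear and $\mathfrak g$ is finite-dimensional. So the coefficients of $D_Y$ are bounded on $K$ by a fixed multiple of $\|Y\|$. Using (2), we get
$$\max_K|D_Yh|\le C_1\|Y\|\max_K(h+|dh|)\le C\|Y\|\min_Kh\le C\max_K|\theta(Y)\,h|.\qquad∎$$

## 4. Proof of the theorem

Fix $p\in X$. After composing $\Phi$ with an automorphism of the sphere, we may assume $\Phi(p)=\infty$. The fibre $P=\Phi^{-1}(\infty)$ is closed and discrete. We must show that $P=\{p\}$.

On $X\setminus P$ define a smooth function $H>0$ by
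$$\hat\theta:=\Phi^*\Theta=H^{2/n}\theta .$$
Since $\hat\theta$ has zero scalar curvature, (1) gives $LH=0$. Let $V\in\mathfrak g$ be the pullback of $\partial_t$. On $X\setminus P$ we have $\hat\theta(V)=1$ and $\mathcal L_V\hat\theta=0$. In terms of $\theta$, these identities read
$$\theta(V)=H^{-2/n},\qquad D_VH=0. \tag{3}$$
Since $V$ vanishes on $P$, the first identity shows that $H\to+\infty$ at every point of $P$.

### Step 1. A Green function

Choose $\chi\in C_c^\infty(X)$ with $0\le\chi\le1$, with $\chi=1$ near $p$, and with $P\cap\operatorname{supp}\chi=\{p\}$. The function $L(\chi H)$ on $X\setminus\{p\}$ vanishes near $p$, so it extends to some $f\in C_c^\infty(X)$. Take a bounded smooth $u$ with $Lu=f$ from Lemma 2, and put
$$G=\chi H-u .$$
Then $G$ is smooth and $LG=0$ on $X\setminus\{p\}$.

Lemma 1 applies to $-G$, which is at most $u$ and tends to $-\infty$ at $p$. It also applies to $G-H$. Indeed, this function is at most $-u$ and tends to $-\infty$ at each point of $P\setminus\{p\}$, while near $p$ it equals $-u$, which is a smooth solution there. Hence $0\le G\le H$. Since $X\setminus\{p\}$ is connected and $G\not\equiv0$, Harnack's inequality gives
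$$0<G\le H. \tag{4}$$

### Step 2. The quotient $v=G/H$ satisfies $Vv=0$

Put $w=H\cdot Vv$ on $X\setminus P$. By (1), $L_{\hat\theta}v=0$. The local flow of $V$ preserves $\hat\theta$ and the CR structure, so $V$ commutes with $L_{\hat\theta}$. Thus $L_{\hat\theta}(Vv)=0$, and (1) gives $Lw=0$ on $X\setminus P$.

By the second identity in (3),
$$w=VG-\frac{VH}{H}\,G=D_VG .$$
The right side is smooth on $X\setminus\{p\}$, and near $p$ it equals $D_V(H-u)=-D_Vu$. So $w$ extends smoothly to $X$, and $Lw=0$ everywhere by continuity.

We show that $w$ is bounded. All but finitely many $\gamma\in\Gamma$ satisfy $\gamma U\cap\operatorname{supp}\chi=\emptyset$. For these $\gamma$ we have $G=-u$ on $\gamma U$, and (3) and (4) give
$$0\le\theta(V)\,G=H^{-2/n}G\le G^{1-2/n}\le(\sup|u|)^{1-2/n}\qquad\text{on }\gamma U,$$
where $H^{-2/n}$ is read as $0$ on $P$. The last inequality is the only place where $n\ge2$ is used. By Lemma 3, $|w|=|D_VG|$ is bounded on $\gamma K$ by a constant independent of $\gamma$. The finitely many remaining translates of $K$ form a compact set, so $w$ is bounded on $X$.

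Lemma 1, applied to $w$ and to $-w$, gives $w=0$. Hence $Vv=0$ on $X\setminus P$.

### Step 3. There is no second pole

Let $q\in P$. Choose an open neighbourhood $N$ of $q$ that $\Phi$ maps diffeomorphically onto a neighbourhood of $\infty$. The complement of $\Phi(N)$ is a compact subset of $\mathbb C^n\times\mathbb R$. So for large $|z_0|$, the set $\Phi(N)$ contains the vertical line $t\mapsto(z_0,t)$. The lift $c(t)$ of this line to $N$ is an integral curve of $V$ in $X\setminus P$, and $c(t)\to q$ as $t\to\infty$.

By Step 2 and (4), $v(c(t))$ is a positive constant. If $q\ne p$, then $G$ is finite at $q$ while $H\to\infty$, so $v(c(t))\to0$. This is a contradiction.

Therefore $P=\{p\}$. Since $p$ was arbitrary, $\Phi$ is injective. ∎

## 5. Consequences

Corollaries B and C of [CCY] now hold in dimension five with no extra hypothesis. The first is immediate.

**Corollary.** *Under the hypotheses of the theorem, $\rho$ is faithful and has discrete image. The group $\rho(\Gamma)$ acts freely and properly discontinuously on the domain $\Omega=\Phi(\widetilde M)$, and $M$ is CR diffeomorphic to $\Omega/\rho(\Gamma)$.*

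*Proof.* The map $\Phi$ is a CR diffeomorphism onto $\Omega$, and it conjugates the deck action to the action given by $\rho$. A subgroup of $PU(n+1,1)$ that acts properly discontinuously on a nonempty open set is discrete. ∎

The second is the positive mass theorem: the CR mass of $M$ is positive unless $M$ is the standard sphere. Z. Li's argument for it, reproduced in [CCY, §5], needs only $\lambda(M)>0$ and the injectivity of $\Phi$. It therefore applies to every closed spherical CR five-manifold with $\lambda(M)>0$, without the condition $s(M)<1$ of [CCY] or the spin condition of [CC].
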